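# Asymptotically flat multi-black-hole solutions in modified gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In general relativity, a static asymptotically flat vacuum spacetime contains at most one black hole. Kalita & Mukhopadhyay found an $f(R)$ theory, labelled by a constant $\beta$, with a spherical asymptotically flat vacuum black hole other than Schwarzschild's. We write their Lagrangian in closed form and extend it to negative $R$. For all but finitely many $\beta<-(1+\sqrt3)$, we prove that the theory has static asymptotically flat vacuum solutions with any number $n\ge3$ of non-extremal black holes and no struts. If also $\beta\le-11$, there are such solutions without any continuous spatial symmetry for every $n\ge5$. Two black holes can be balanced in a slightly asymmetric version of the theory.

**Keywords:** black hole, modified gravity, static equilibrium.

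## 1. Introduction

The static black holes of general relativity (GR) are remarkably rigid. Israel [1] and Bunting & Masood-ul-Alam [2] showed that an asymptotically flat static vacuum solution with regular non-extremal horizons is the Schwarzschild solution. It is natural to ask how much of this survives in $f(R)$ gravity [3]. Cañate, Jaime & Salgado found no new spherical black holes in several cosmologically motivated models [4]. Kalita & Mukhopadhyay, however, prescribed $f'(R)=1+\beta/r$ and obtained an asymptotically flat black hole, together with its Lagrangian, as series [5, 6]. Further spherical solutions [7] and a proposed rotating version [8] followed. Each of these describes a single black hole.

Several black holes can be balanced by extremal electric charges [9], or by an external field that destroys asymptotic flatness [10]. A positive cosmological constant also works. Dias and collaborators showed this numerically [11], and gluing constructions have since been given by LeFloch & Rozoy [12] and, for any number of holes, in Ref. [13]. The work closest to ours is that of Herdeiro & Radu [14], who numerically balanced two asymptotically flat static black holes with a self-interacting scalar field of odd parity. Spinning pairs have also been found numerically [15].

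We know of no existence proof for asymptotically flat static equilibria of neutral black holes, in either $f(R)$ gravity or Einstein–scalar theory. In this article, we give one for arbitrarily many black holes in the theory of Refs. [5, 6]. The precise statement is the Theorem in Section 6. The repulsion comes from scalar hair of opposite signs, as in Ref. [14]. We use the DeTurck gauge and its maximum principle [16], and the surface integrals of Einstein, Infeld & Hoffmann [17]. The key new step is to show that, for generic $\beta$, translations are the only static zero modes of the Kalita–Mukhopadhyay black hole.

## 2. Basic formalism

We use $c=G=1$ and signature $(-,+,+,+)$. The vacuum equation for the physical metric $g^J$ is

$$f'(R)G_{\mu\nu}+\tfrac12g^J_{\mu\nu}\,[Rf'(R)-f(R)]-(\nabla_\mu\nabla_\nu-g^J_{\mu\nu}\Box)f'(R)=0.\tag{1}$$

Given a potential $V(\phi)$, put $F=e^{\sqrt{2/3}\,\phi}$ and $W(F)=2F^2V$. If $W$ is strictly concave, then

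$$R=W_F,\qquad f=FR-W\tag{2}$$

defines a single-valued $f(R)$ with $f'=F>0$. Suppose that $(g,\phi)$ solves

$$\mathrm{Ric}_g=d\phi\otimes d\phi+Vg,\qquad \Delta_g\phi=V_\phi .\tag{3}$$

Then $g^J=g/F$ has scalar curvature $W_F$ and solves Equation (1) [3].

For static fields we may replace $-dt^2$ by $d\tau^2$ and write $g=e^{2U}d\tau^2+e^{-2U}\gamma$. Equation (3) becomes

$$\mathrm{Ric}_\gamma=2\,dU\otimes dU+d\phi\otimes d\phi+2e^{-2U}V\gamma,\quad \Delta_\gamma U=-e^{-2U}V,\quad \Delta_\gamma\phi=e^{-2U}V_\phi .\tag{4}$$

As usual, a horizon is *regular with surface gravity* $\kappa>0$ if $g$ and $\phi$ extend across $\{0\}\times S^2\subset\mathbb R^2\times S^2$, with $\kappa\tau$ as the polar angle. Our solutions will be $C^5$, including at the horizons. The condition is local, so different horizons may have different $\kappa$. It holds for $g^J$ with the same $\kappa$.

All tensors below are invariant under translation and reflection of $\tau$, and integrals are taken per unit $\tau$.

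## 3. Spherical vacuum solution in closed form

We first sum the series of Refs. [5, 6] by the standard method of reconstructing the potential from the solution [18]. Fix $a>0$ and $m>2a/3$, and put $\mu=m/a$ and $y=a/x$. Let

$$g=A\,d\tau^2+\frac{d\rho^2}{A}+S^2d\Omega^2,\qquad S^2=x^2-a^2,\quad \rho=x+\frac{a^2}{x},\quad A=S^2B,\tag{5}$$

$$a^2B=-y^2-2\ln(1-y^2)-6\mu(\operatorname{artanh}y-y),\qquad \phi=\pm\sqrt6\operatorname{artanh}y.\tag{6}$$

From now on, a prime on a function of radius denotes $d/d\rho$. The Einstein equations in (3) are

$$S''=-\tfrac12S\phi'^2,\qquad (S^4B')'=-2,\qquad S^2V=1-(ASS')',$$

and the scalar equation follows from the Bianchi identity. Both sides of the first equation equal $-3a^2x^4/S^7$. The second holds because $S^4B'=6m-2\rho$. The third gives

$$V=-\frac{v(y)}{a^2(1-y^2)^2},\qquad v=3a^2B-\frac{3y^2-6\mu y^3+y^6}{1-y^2}.\tag{7}$$

We define $V$ for all real $\phi$ by setting $y=\tanh(|\phi|/\sqrt6)$. We have $v(0)=0$ and

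$$v_y=\frac{4y^4(3\mu-3y+y^3)}{(1-y^2)^2},\tag{8}$$

which is positive because $3\mu-3y+y^3>(1-y)^2(2+y)$. Hence $V\le0$. Moreover, $V\in C^{4,1}_{\rm loc}$, and its $j$-th derivative is $O(|\phi|^{5-j})$ near zero.

We next check concavity. We have $F=(1\pm y)/(1\mp y)$ and $W=-2v/[a^2(1\mp y)^4]$, so

$$W_F=\mp\frac1{a^2}\left[\frac{v_y}{(1\mp y)^2}\pm\frac{4v}{(1\mp y)^3}\right],\qquad W_{FF}=-\frac1{2a^2}\left[v_{yy}\pm\frac{6v_y}{1\mp y}+\frac{12v}{(1\mp y)^2}\right].$$

Equation (8) gives

$$\frac{v_{yy}}{v_y}>\frac4y+\frac{4y}{1-y^2}-\frac2{1-y}=\frac4y-\frac2{1+y}>\frac6{1+y}.$$

Thus $W_{FF}<0$ for $F\ne1$. Also, $W_F\to\mp\infty$ as $y\to1$. Equation (2) therefore defines a $C^1$ Lagrangian on the whole real line, analytic for $R\neq0$, with

$$f(R)=R-\frac85\left(\frac{a^3}{12m}\right)^{1/4}|R|^{5/4}+O(|R|^{3/2}).$$

For the lower sign in (6), the area radius of $g^J$ is $r_J=x+a$. Choose

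$$a=-\beta/2,\qquad m=1-\beta/2,\qquad \beta<0.\tag{9}$$

Then $f'=1+\beta/r_J$, $\;-g^J_{tt}g^J_{rr}=16r_J^4/(2r_J+\beta)^4$, and

$$-g^J_{tt}=r_J^2B=1-\frac2{r_J}-\frac{\beta(\beta-6)}{2r_J^2}+\frac{\beta^2(13\beta-66)}{20r_J^3}+\dots$$

This is the solution of Refs. [5, 6]. We denote the Lagrangian with parameters (9) by $f_\beta$. For $R\ge0$ it is the Lagrangian of Kalita & Mukhopadhyay. For $R<0$ it is the extension obtained by making $V$ even.

The derivative $B_y$ has the sign of $1-3\mu y+y^2$, and $B\to-\infty$ as $y\to1$. Hence $B$ has exactly one zero $x_H>a$. This zero is simple, so it is a regular horizon. Since $(S^2A')'=-2S^2V\ge0$, we have $A'>0$ for $x\ge x_H$.

The theory thus contains three kinds of black hole, which we call *blocks*. The positive and negative blocks (6) have mass $m$ and scalar charge $q=\pm\sqrt3\,a$. The Schwarzschild blocks have arbitrary positive mass and $\phi=q=0$. In Cartesian coordinates $\mathbf r$ with $r=|\mathbf r|=x-m$, each block satisfies

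$$U=-\frac mr+O(r^{-2}),\qquad \phi=\frac{\sqrt2\,q}{r}+O(r^{-2}),\qquad \gamma_{\alpha\beta}=\delta_{\alpha\beta}+O(r^{-2}),\tag{10}$$

and these expansions can be differentiated.

## 4. Static perturbations of the spherical solution

### 4.1. Gauge fixing and translations

For a pair $\Psi=(g,\phi)$, a perturbation $k=(h,\chi)$ and a vector field $X$, define

$$\mathcal E(\Psi)=\big(2(\mathrm{Ric}-d\phi\otimes d\phi-Vg),\;V_\phi-\Delta\phi\big),\qquad DX=(\mathcal L_Xg,\,X\phi),$$

$$\mathcal Bk=\operatorname{div}h-\tfrac12d\operatorname{tr}h-2\chi\,d\phi,\qquad \langle k,\tilde k\rangle=\int\big(h\cdot\tilde h-\tfrac12\operatorname{tr}h\operatorname{tr}\tilde h+4\chi\tilde\chi\big).$$

For every $\Psi$, the Bianchi identity, integration by parts and the Ricci identity give

$$\mathcal B\mathcal E(\Psi)=0,\qquad \langle DX,k\rangle=-2\int X\cdot\mathcal Bk,\qquad P:=\mathcal BD=\Delta+\mathrm{Ric}-2\,d\phi\otimes d\phi.\tag{11}$$

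With respect to this pairing, $\mathcal E$ is the gradient of $-2\int(R_g-|d\phi|^2-2V)$. Let $\mathcal E_*$ be its linearization and put $L=\mathcal E_*-D\mathcal B$, whose principal part is $-\Delta$. At a solution, $L$ is formally self-adjoint, and

$$LD=-DP,\qquad \mathcal BL=-P\mathcal B,\qquad P=\Delta+V-d\phi\otimes d\phi.$$

Fix $\nu=4/5$. Let $C^j_\nu$ be the weighted Hölder space of $C^{j,1/2}$ tensors that are $O(r^{-\nu})$, with each derivative gaining a factor $r^{-1}$. Its norm is $\|\cdot\|_{j,\nu}$. Near infinity, $-L$ and $P$ act on Cartesian components as the Laplacian $\Delta_0$ of $\mathbb R^3$, up to faster decaying terms. Since $0<\nu<1$, such Laplace-type operators are Fredholm of index zero from $C^2_\nu$ to $C^0_{\nu+2}$ [19].

On a block, $PX=0$ implies $\Delta|X|^2\ge0$, because $V\le0$. By the maximum principle, $P$ is injective on decaying fields, and so it is an isomorphism. Hence, for each Cartesian unit vector $e_\alpha$, there is a unique $X_\alpha=e_\alpha+O(r^{-\nu})$ with $PX_\alpha=0$. The *translation modes*

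$$K_\alpha=DX_\alpha=O(r^{-1-\nu})$$

lie in $\ker L$. They are linearly independent, since by (10) no vector field tending to a nonzero constant preserves $U$. We call a block *nondegenerate* if they span $\ker L$.

If $Lk=0$, then $P\mathcal Bk=0$, so $\mathcal Bk=0$. Every element of $\ker L$ therefore solves the linearized field equations.

Suppose in addition that $k$ is pure gauge, $k=DX$, outside the horizon. We claim that it is a combination of the $K_\alpha$. The identity $\nabla^2X=\mathrm{Riem}*X+\nabla h$, written schematically, is a linear ordinary differential equation along curves. It shows that $X$ extends smoothly across the horizon. By Gronwall's inequality, it also gives $X=O(r)$ and $\partial^2X=O(r^{-1-\nu})$. Thus $\partial X$ has a limit at infinity, which is antisymmetric because $h\to0$. After subtracting a rotational Killing field, $X=O(r^{1-\nu})$. Now $PX=\mathcal Bk=0$ gives $\Delta_0X=O(r^{-2-\nu})$, so $X$ is a constant plus $O(r^{-\nu})$. The claim follows from the injectivity of $P$.

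### 4.2. The Schwarzschild limit

On a Schwarzschild block, $L$ splits into a metric part and a scalar part. The scalar part is $-\Delta$, which is injective.

For the metric part, set $m=1$ and use the Regge–Wheeler–Zerilli decomposition [20]. Static modes with $\ell=1$, and static odd modes, are pure gauge. The only non-gauge mode with $\ell=0$ changes the mass and hence $\kappa$, which smoothness on the fixed manifold forbids. An even mode with $\ell\ge2$ is determined up to gauge by the Regge–Wheeler function $H_0$, which is bounded, decays, and obeys

$$\big(x(x-2)H_{0,x}\big)_x=\Big[\ell(\ell+1)+\frac4{x(x-2)}\Big]H_0 .$$

A bounded solution vanishes at $x=2$, so the maximum principle gives $H_0=0$. The Schwarzschild blocks are therefore nondegenerate.

For the other blocks, scale to $m=1$ and let $|a|<3/2$, with negative $a$ representing the negative block. Identify the manifolds through the coordinates $x/x_H$ and $\kappa\tau$. The background, including $V$, $V_\phi$ and $V_{\phi\phi}$ evaluated on it, is analytic in $a$ and in $x_H/x\in[0,1]$. So $L=L_a$ is a real-analytic family of Fredholm operators between fixed spaces. For such a family, $\dim\ker L_a$ takes its minimum value outside a closed discrete set [21]. It therefore suffices to prove nondegeneracy for small $a>0$.

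At $a=0$ the metric is Schwarzschild, but $V_{\phi\phi}=-8/x^3$. The operator $L_0$ splits as before, and its scalar modes obey

$$\big(x(x-2)\eta_x\big)_x+\big[8/x-\ell(\ell+1)\big]\eta=0 .$$

For each $\ell$, the solution regular at $x=2$ is unique up to scale. For $\ell=0$ and $\ell=1$ it is

$$\eta_0=x^{-1}-3x^{-2},\qquad \eta_1=x^{-2}.$$

For $\ell\ge2$, the function $w=x^2\eta$ satisfies $(x^{-3}(x-2)w_x)_x=[\ell(\ell+1)-2]x^{-4}w$. If $w(2)=1$, then $w$ increases and grows at least as fast as $x^3$, so $\eta$ does not decay.

Besides the translations, $L_0$ thus has zero modes in exactly two sectors, the monopole and the even dipole. On the rotation-invariant complement of these sectors, $L_0$ is injective with closed range, and hence so is $L_a$ for small $a$.

It remains to show that the two extra modes disappear when $a\neq0$. Suppose that one of them persists along a sequence $a\to0$. Choose kernel elements of norm one in a fixed closed complement of the translation modes, with angular dependence $Y=1$ or $Y=\cos\theta$. Since $L_0$ is Fredholm, a subsequence converges in $C^2_\nu$ to an element of $\ker L_0$. Its scalar part is $C\eta_\ell Y$ with $C\ne0$. We rule out the two cases in turn.

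### 4.3. The dipole mode

Because $U'>0$, a radial gauge transformation sets $\delta U=0$. An angular one then removes the mixed components of $\delta\gamma$. Now

$$\gamma=(1+2\zeta Y)\,d\rho^2+\Lambda(1+2\psi Y)\,d\Omega^2,\qquad \delta\phi=\eta Y,\qquad \Lambda=AS^2 .$$

In terms of the original perturbation, $\eta Y=\chi-\phi'\delta U/U'$. Hence $\eta$ is smooth up to the horizon and tends to $C\eta_1$, with uniform bounds $\eta=O(x^{-\nu})$ and $\eta'=O(x^{-1-\nu})$.

Put $H=\Lambda'/2\Lambda$. The coordinate spheres remain umbilic, with principal curvature $H+(\psi'-H\zeta)Y$, and their Gauss curvature is unchanged. The Codazzi equation, the Gauss equation and the equation for $U$ in (4) give, respectively,

$$\psi'-H\zeta=-\phi'\eta,$$
$$2H(\psi'-H\zeta)=\phi'\eta'-(2U'^2+\phi'^2)\zeta-V_\phi\eta/A,$$
$$U'\zeta'+2(U''+HU')\zeta-2U'(\psi'-H\zeta)=V_\phi\eta/A .$$

Using $V_\phi/A=\phi''+2H\phi'$, we obtain

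$$\zeta=\frac{\phi'\eta'-\phi''\eta}{2U'^2+\phi'^2},\qquad (\Lambda U'^2\zeta)'=\tfrac12A'\,(S^2\phi')'\,\eta .\tag{12}$$

The first relation gives $|\Lambda U'^2\zeta|\le\frac12\Lambda|\phi'\eta'-\phi''\eta|$, which vanishes at the horizon and at infinity. Since $(S^2\phi')_x=2\sqrt6\,a^3x/S^4$, integrating the second relation yields

$$\int_{x_H}^\infty \frac{xA'}{S^4}\,\eta\,dx=0 .$$

Letting $a\to0$ by dominated convergence gives $2C\int_2^\infty x^{-7}dx=0$, a contradiction.

### 4.4. The monopole mode

Write $g=\sigma^2N\,d\tau^2+dS^2/N+S^2d\Omega^2$, and let a dot denote $d/dS$. The field equations are

$$\frac{\dot\sigma}{\sigma}=\frac{S\dot\phi^2}2,\qquad \frac{d(SN)}{dS}=1-S^2V-\frac{S^2N\dot\phi^2}{2},\qquad N\ddot\phi+\frac{1+N-S^2V}{S}\dot\phi=V_\phi .$$

Let $\eta=\chi-\dot\phi\,\delta S$ be the perturbation of $\phi$ at fixed $S$. It tends to $C\eta_0$, with the same uniform bounds as before. The linearized second equation integrates to

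$$\delta N=-SN\dot\phi\,\eta-\frac{2\,\delta M}{\sigma S},$$

with $\delta M$ constant. We insert this in the linearized third equation and use $S\dot\phi=-\sqrt6\,a/x$ to find

$$(\mathcal P\eta_x)_x-\mathcal Q\eta=\frac{2\sqrt6\,a\,\delta M}{x^2},\tag{13}$$

$$\mathcal P=x^2A,\qquad \mathcal Q=\frac{S^4}{x^2}\Big[V_{\phi\phi}+2S\dot\phi V_\phi-(1-S^2V)\dot\phi^2\Big].$$

The surface gravity is the horizon value of $\sigma(1-S^2V)/2S$, and the perturbation leaves it fixed. Since $\sigma\to1$ at infinity, the first field equation shows that the horizon value of $\ln\sigma$ varies by $O(a)+O(a^2)\,\delta S_H$. The same is true of $S^2V$. Hence $\delta S_H=O(a)$, and so $\delta M=\kappa S_H\,\delta S_H=O(a)$.

From (7) and (8), with $\mu=1/a$,

$$a^2V=-\tfrac{12}5\mu y^5+2y^6-\tfrac{288}{35}\mu y^7+\dots$$

Using $d/d\phi=6^{-1/2}(1-y^2)\,d/dy$, we find, up to terms of order $a^4$,

$$V_{\phi\phi}=-\frac8{x^3}+a^2\Big(\frac{10}{x^4}-\frac{188}{5x^5}\Big),\qquad 2S\dot\phi V_\phi=\frac{24a^2}{x^5},\qquad \dot\phi^2=\frac{6a^2}{x^4},$$

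$$\mathcal P=x^2-2x+\frac{4a^2}{5x},\qquad \mathcal Q=-\frac8x+a^2\Big(\frac4{x^2}+\frac{12}{5x^3}\Big).$$

It follows that

$$(\mathcal P\eta_{0,x})_x-\mathcal Q\eta_0=a^2\Big(-\frac4{x^3}+\frac{12}{x^4}-\frac{12}{x^5}\Big)+O(a^4x^{-3}).$$

Multiply (13) by $\eta_0$ and integrate twice by parts over $[x_H,\infty)$. The boundary terms vanish, because $\mathcal P(x_H)=0$ and $\eta$ decays. Since $\int_2^\infty\eta_0x^{-2}dx=0$ and $x_H=2+O(a^2)$, the right side is $O(a^4)$. The left side, divided by $a^2$, tends to

$$C\int_2^\infty\Big(-\frac4{x^4}+\frac{24}{x^5}-\frac{48}{x^6}+\frac{36}{x^7}\Big)dx=C\Big(-\frac16+\frac38-\frac3{10}+\frac3{32}\Big)=\frac C{480}\neq0 .$$

This is again a contradiction, and we have proved the following.

**Proposition 1.** *Every Schwarzschild block is nondegenerate. The positive and negative blocks are nondegenerate for all $\mu$ outside a closed discrete subset $\mathcal N$ of $(2/3,\infty)$.*

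## 5. Asymptotically flat vacuum solutions with several horizons

Take nondegenerate blocks $\Psi_1,\dots,\Psi_n$ of one theory, with masses $m_i$ and charges $q_i$, and distinct points $p_i\in\mathbb R^3$. Define

$$\mathcal U=\sum_{i<j}\frac{m_im_j+q_iq_j}{|p_i-p_j|},\qquad \mathbf F_i=\frac{\partial\mathcal U}{\partial p_i}.\tag{14}$$

The $\mathbf F_i$ are Newtonian forces in which opposite charges repel. We allow the points, the masses and the parameters of $V$ to depend continuously on a parameter $\lambda\in\overline O$, where $O$ is a bounded open subset of a Euclidean space. All estimates below are uniform in $\lambda$.

### 5.1. Superposition

For small $\varepsilon$, centre the $i$-th block at $p_i/\varepsilon$ and put $r_i=|\mathbf r-p_i/\varepsilon|$. Fix a large $r_0$, and replace each ball $r_i<r_0$ by the corresponding inner region of the block. Let $w_j$ be the difference between $\Psi_j$ and flat space, and set

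$$\bar\Psi=(\bar g,\bar\phi)=\text{flat}+\sum_jw_j\qquad\text{where all } r_i\ge2r_0 .$$

In the shell $r_0\le r_i\le2r_0$, cut off the $w_j$ with $j\ne i$ by a radial function. For $r_i\le r_0$, set $\bar\Psi=\Psi_i$. Weighted norms now use the weight $\varrho=\max(r_0,\min_ir_i)$.

Each block is an exact solution, so $\mathcal E(\bar\Psi)$ consists of cutoff terms of size $O(\varepsilon)$ and cross terms. If $i$ is the nearest hole, the cross terms are $O(\sum_{j\ne i}r_j^{-1}\varrho^{-3})=O(\varepsilon\varrho^{-3})$. Hence

$$\|\mathcal E(\bar\Psi)\|_{0,\nu+2}\le C\varepsilon .\tag{15}$$

On each block, choose smooth $Z_{i\alpha}$ supported in $r_i<r_0$, transforming as a vector under $O(3)$, with $\langle Z_{i\alpha},K_{i\beta}\rangle=\delta_{\alpha\beta}$. We seek $\Psi=\bar\Psi+k$ and $c=(c_1,\dots,c_n)\in(\mathbb R^3)^n$ such that

$$\mathcal E(\Psi)-D\xi=c\cdot Z,\qquad \langle k,Z_{i\alpha}\rangle=0,\tag{16}$$

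where $D$ is taken at $\Psi$ and

$$\xi^\mu=g^{\sigma\omega}(\Gamma^\mu_{\sigma\omega}-\bar\Gamma^\mu_{\sigma\omega})-2(\phi-\bar\phi)\bar\nabla^\mu\bar\phi .$$

This is a quasilinear elliptic system. The linearization of $\mathcal E-D\xi$ at $\bar\Psi$ is the operator $L$ of that background, which we call $\bar L$.

### 5.2. Solution of the gauge-fixed equation

For $\varrho\ge2r_0$ we have $\bar Lk=-\Delta_0k+O(\varrho^{-2-2\nu}\|k\|_{2,\nu})$. The function $\sum_ir_i^{-\nu}$ is comparable to $\varrho^{-\nu}$ there, and

$$-\Delta_0\sum_i r_i^{-\nu}\ge\nu(1-\nu)\varrho^{-2-\nu}.$$

Using it as a barrier for each component on $\varrho\ge r_*$ gives

$$\sup\varrho^\nu|k|\le C\Big(\|\bar Lk\|_{0,\nu+2}+r_*^{-\nu}\|k\|_{2,\nu}+r_*^{\nu}\sup_{\varrho\le r_*}|k|\Big).$$

We combine this with the scaled Schauder estimate and fix $r_*$ large, independently of $\varepsilon$. The result is

$$\|k\|_{2,\nu}\le C\Big(\|\bar Lk\|_{0,\nu+2}+\sup_{\varrho\le r_*}|k|\Big).\tag{17}$$

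We claim that, for small $\varepsilon$ and all $k$ with $\langle k,Z_{i\alpha}\rangle=0$,

$$\|k\|_{2,\nu}+|c|\le C\|\bar Lk-c\cdot Z\|_{0,\nu+2}.\tag{18}$$

Otherwise there is a sequence $\varepsilon\to0$ along which the left side is one and the norm on the right tends to zero. A subsequence converges locally on each block to a solution in $C^2_\nu$ of $Lk=c_i\cdot Z_i$ with $\langle k,Z_{i\alpha}\rangle=0$. Pairing with $K_{i\alpha}$ gives $c_i=0$, the boundary terms being $O(r^{-2\nu})$. Nondegeneracy then gives $k=0$. By (17), the left side of (18) tends to zero, a contradiction.

The linearized problem has index zero, so (18) makes it uniformly invertible. The nonlinear remainder $Q$ in (16) satisfies

$$\|Q(k)-Q(\tilde k)\|_{0,\nu+2}\le C(\|k\|_{2,\nu}+\|\tilde k\|_{2,\nu})\|k-\tilde k\|_{2,\nu}.$$

Indeed, its derivative terms decay as $\varrho^{-2-2\nu}$, its potential terms decay as $\varrho^{-4\nu}$, and $4\nu>\nu+2$. By (15) and the contraction mapping principle, (16) has a unique small solution, and

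$$\|k\|_{2,\nu}+|c|\le C\varepsilon .\tag{19}$$

Uniqueness and the Arzelà–Ascoli theorem show that $c$ is continuous in $\lambda$. Elliptic regularity gives $\Psi\in C^5$. Near infinity, $\Delta_0k=O(r^{-16/5})$, so $k=O(1/r)$, with the corresponding decay of two derivatives.

Applying $\mathcal B$ to (16) and using (11), we get

$$P_\Psi\,\xi=-\mathcal B(c\cdot Z).\tag{20}$$

The proof of (17) applies to $P_\Psi$, and its limits on the blocks are injective. The same compactness argument therefore gives

$$\|\xi\|_{2,\nu}\le C|c|.\tag{21}$$

In particular, if $c=0$ then $\xi=0$, and $\Psi$ solves Equation (3) exactly.

### 5.3. Force balance

Fix $d>0$ smaller than half of every $|p_i-p_j|$. Let $\Sigma_i$ be the sphere $r_i=d/\varepsilon$, and let $J_i=\oint_{\Sigma_i}\partial_n\xi$ be the Euclidean flux of the Cartesian components of $\xi$. We derive three relations for these fluxes.

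First, consider the region inside $\Sigma_i$. There $\Psi-\Psi_i=O(\varepsilon)$, together with two scaled derivatives. If $P_i$ is the operator of the block, (21) gives $(P_\Psi-P_i)\xi=O(\varepsilon|c|\varrho^{-2-\nu})$, whose integral is $O(\varepsilon^\nu|c|)$. By (20) and (11),

$$\int X_{i\alpha}\cdot P_i\xi=\tfrac12c_{i\alpha}+O(\varepsilon^\nu|c|).$$

Green's identity, with $P_iX_{i\alpha}=0$, turns the left side into $J_{i\alpha}+O(\varepsilon^{2\nu-1}|c|)$. Since $2\nu-1>1/2$,

$$J_i=\tfrac12c_i+O(\varepsilon^{1/2}|c|).\tag{22}$$

Second, outside all the $\Sigma_i$, Equations (20) and (21) give $\Delta_0\xi=O(|c|\varrho^{-2-2\nu})$. The integral of this is $O(\varepsilon^{2\nu-1}|c|)$. There is no flux at infinity, because the definition of $\xi$ gives $\partial\xi=O(r^{-2-\nu})$. Together with (22), this yields

$$\sum_ic_i=O(\varepsilon^{1/2}|c|).\tag{23}$$

Third, $Z$ vanishes near $\Sigma_i$. The spatial components of the trace-reversed metric equation in (16) there read

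$$G(\gamma)-T+Vg=\tfrac12\big(\mathcal L_\xi g-(\operatorname{div}\xi)\,g\big),\tag{24}$$

$$T=2\,dU\otimes dU+d\phi\otimes d\phi-\big(|dU|_\gamma^2+\tfrac12|d\phi|_\gamma^2\big)\gamma,$$

where $G(\gamma)$ is the Einstein tensor of $\gamma$. By (10) and (19), up to errors $O(\varepsilon^{1+\nu})$ with two scaled derivatives,

$$\gamma_{\alpha\beta}=\delta_{\alpha\beta},\qquad U=-\sum_j\frac{m_j}{r_j},\qquad \phi=\sqrt2\sum_j\frac{q_j}{r_j}.$$

We take the Euclidean flux of (24) through $\Sigma_i$, term by term.

- The linearized Einstein tensor is identically divergence free. It has zero flux, as one sees by extending $\gamma$ smoothly into the ball. The rest of $G(\gamma)$ contributes $O(\varepsilon^{2+2\nu})$.
- The term $Vg$ contributes $O(\varepsilon^3)$.
- For the point-source fields above, $\operatorname{div}T=2\Delta_0U\,dU+\Delta_0\phi\,d\phi$, and the self-field has no flux by symmetry. So $T$ has flux $-8\pi\varepsilon^2\mathbf F_i+O(\varepsilon^{2+\nu})$.
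- The tensor $\partial_\beta\xi_\alpha-\delta_{\alpha\beta}\operatorname{div}\xi$ is identically divergence free in $\alpha$. The right side therefore has flux $\frac12J_i+O(\varepsilon^\nu|c|)$.

Combining these with (22) gives first $|c|=O(\varepsilon^2)$ and then

$$c_i=32\pi\varepsilon^2\big[\mathbf F_i+O(\varepsilon^{1/2})\big].\tag{25}$$

Now suppose that a group $\mathcal G\subset O(3)$ permutes the points $p_i$ and their blocks, in the same way for all $\lambda$. Let $\mathcal W$ be the space of $\mathcal G$-equivariant $n$-tuples of vectors. Let $\mathcal W_0$ be the subspace with zero sum, and let $\Pi$ be the orthogonal projection onto it. Clearly $\mathbf F\in\mathcal W_0$. By uniqueness, $\Psi$ is $\mathcal G$-invariant and $c\in\mathcal W$.

If $\mathbf F:\overline O\to\mathcal W_0$ has nonzero Brouwer degree at $0$, then by (25) so does $\Pi c$ for small $\varepsilon$. At a zero of $\Pi c$, all the $c_i$ are equal, and (23) forces $c=0$. We have proved the following.

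**Proposition 2.** *Suppose that $\dim O=\dim\mathcal W_0$, that $\mathbf F\neq0$ on $\partial O$, and that $\deg(\mathbf F,O,0)\ne0$. Then, for every small $\varepsilon$, there is a $\lambda\in O$ for which $\Psi$ is an exact $\mathcal G$-invariant static solution of Equation (3). It is asymptotically flat at the rate $1/r$ and has no singularity in the exterior. It has $n$ regular horizons, whose surface gravities are exactly those of the blocks.*

## 6. Equilibrium configurations in $f(R)$ gravity

Only a finite-dimensional problem remains. Assume $\mu\notin\mathcal N$ and put $k_\pm=m^2\pm3a^2$. In (14), two like charged blocks have coupling $k_+$, and two opposite ones have coupling $k_-$.

### 6.1. Chains

Let $\mu<\sqrt3$, so that $k_-<0$, and let $n\ge3$. On one axis, place a positive block at $z_1=0$ and a negative block at $z_n=1$. Between them, at $z_2<\dots<z_{n-1}$, place Schwarzschild blocks of masses $u\bar m_i$, where the $\bar m_i>0$ are arbitrary. Take $\mathcal G=O(2)$ and $\lambda=(z_2,\dots,z_{n-1},u)$. The axial forces $F_2,\dots,F_n$ are coordinates on $\mathcal W_0$. With sums over the inner holes,

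$$\mathcal U=k_-+um\sum_i\bar m_i\Big(\frac1{z_i}+\frac1{1-z_i}\Big)+u^2\sum_{i<j}\frac{\bar m_i\bar m_j}{z_j-z_i}.$$

We argue as for Moulton's collinear configurations [22]. In the inner positions, $\mathcal U$ has positive definite Hessian and diverges at the boundary of the ordered simplex. So the equations $F_2=\dots=F_{n-1}=0$ have a unique nondegenerate solution $z(u)$, the minimizer.

The minimum value has derivative $\partial_u\mathcal U>0$, and it runs from $k_-<0$ to $+\infty$. It therefore has a simple zero. Homogeneity of (14) gives $\sum_{i=1}^n z_iF_i=-\mathcal U$, so $F_n=-\mathcal U$ along $z(u)$. Hence $\mathbf F$ has a nondegenerate zero, and Proposition 2 applies on a small ball around it. The inner horizons have surface gravities $1/(4u\bar m_i)$.

### 6.2. Configurations without continuous symmetry

Let $1\le\mu\le13/11$, which implies

$$|k_-|\le k_+/2,\qquad k_+/4+k_-/\sqrt2<0 .\tag{26}$$

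Let $n\ge5$. Place positive blocks at $\pm e_1$ and negative blocks at $\pm se_2$. Place $n-4$ Schwarzschild blocks of mass $u$ at points $z_ie_1$ with $|z_i|<1$, symmetrically about the origin. Let $\mathcal G$ be generated by the three coordinate reflections. The parameters are the positive $z_i$, together with $s$ and $u$. Their number equals $\dim\mathcal W_0$.

Each inner hole feels the outer ones through the function

$$\frac1{1-z}+\frac1{1+z}+\frac2{\sqrt{s^2+z^2}}.$$

Its second derivative is at least $4-2s^{-3}$, which is positive for $s\ge4/5$. As before, the inner equations have a unique nondegenerate solution $z(s,u)$, which is symmetric by uniqueness.

Let $I_1$ be the inward force on a positive block, and let $I_2$ be $s^2$ times that on a negative block:

$$I_1=\frac{k_+}4+\frac{2k_-}{(1+s^2)^{3/2}}+mu\sum_i\frac1{(1-z_i)^2},$$

$$I_2=\frac{k_+}4+\frac{2k_-s^3}{(1+s^2)^{3/2}}+mu\sum_i\frac{s^3}{(s^2+z_i^2)^{3/2}}.$$

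By (26), we can choose $s_1>1$ so that the first two terms of $I_1$ have negative sum for $4/5\le s\le s_1$. As $u\to0$, the minimizer stays away from $\pm1$. Hence, throughout this range of $s$, we have $I_1<0$ at some small $u_0$ and $I_1>0$ at some large $u_1$.

At $s=4/5$ we have $2s^3(1+s^2)^{-3/2}=128/41^{3/2}<1/2$, so $I_2>0$ by (26). At $s=s_1$ we have $I_2<I_1$. This is because $k_-<0$, the sum in $I_2$ is at most $n-4$, and the sum in $I_1$ is at least $n-4$ by symmetry and convexity.

On the rectangle $[4/5,s_1]\times[u_0,u_1]$, deform $I_2$ linearly to $1-s$. Then deform $I_1$ linearly to $u-(u_0+u_1)/2$. The signs just found show that no zero meets the boundary, so $(I_1,I_2)$ has degree $\pm1$. Since the inner equations are nondegenerate, $\mathbf F$ has degree $\pm1$ on a thin neighbourhood of the graph of $z(s,u)$. Proposition 2 applies.

Suppose that, along a sequence $\varepsilon\to0$, the metric $g^J$ had a nonzero Killing field $X$ tangent to the static slices and commuting with $\partial_t$. Then $X$ preserves $R$, and hence $\phi$, $g$ and $U$. Use the coordinate $p=\varepsilon\mathbf r$ and pass to a subsequence. Away from the $p_j$, the metric $\varepsilon^2\gamma$ converges in $C^2$ to the Euclidean one, and $U/\varepsilon$ converges to $-\sum_jm_j/|p-p_j|$.

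Normalize $(X,\nabla X)$ at one point. By Killing transport, a subsequence converges to a nonzero Euclidean Killing field that preserves this potential. Its flow must fix every $p_j$. This is impossible, because the $p_j$ are not collinear.

### 6.3. Pairs

Each charged block involves only one sign of $\phi$. We may therefore define $V$ by (7) with mass $m_+$ for $\phi\ge0$ and mass $m_-$ for $\phi\le0$. All the properties of $V$, $W$ and the blocks used above remain valid.

Fix $m_+$ near $\sqrt3\,a$ so that neither $m_+/a$ nor $3a/m_+$ lies in $\mathcal N$. Place the two blocks at unit distance, and take $\mathcal G=O(2)$ and $\lambda=m_-$. The force is $m_+m_--3a^2$, which has a simple zero. Proposition 2 applies again.

### 6.4. The result

For the parameters (9), $\mu=1+2/|\beta|$. Thus $\mu<\sqrt3$ means $\beta<-(1+\sqrt3)$, and $\mu\le13/11$ means $\beta\le-11$. The set $\mathcal N\cap[1,\sqrt3]$ is finite. Passing to $g^J=g/F$, we obtain the main result.

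**Theorem.** *Call an $n$-hole equilibrium a static asymptotically flat solution of the vacuum equation (1) that has $n$ regular non-extremal horizons and no singularity, conical or otherwise, outside them. For all but finitely many $\beta<-(1+\sqrt3)$, the following hold in the fixed theory $f_\beta$.*

1. *For every $n\ge3$, there are axisymmetric $n$-hole equilibria with arbitrarily large separations. The ratios of the surface gravities of the $n-2$ inner horizons can be prescribed arbitrarily.*
2. *If $\beta\le-11$, then for every $n\ge5$ there are $n$-hole equilibria with no continuous spatial symmetry.*

*Moreover, $2$-hole equilibria exist for the Lagrangians of Section 6.3, for suitable $m_\pm/a$ arbitrarily close to $\sqrt3$.*

In all these solutions, $R$ is negative near the horizons of the positive blocks and positive near those of the negative blocks. None of them is a vacuum solution of GR.

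## 7. Conclusions

Kalita & Mukhopadhyay showed that an asymptotically flat vacuum black hole in $f(R)$ gravity need not be Schwarzschild. In this article, we have shown that the other conclusions of the static uniqueness theorem also fail once their Lagrangian is extended to both signs of $R$. A single theory admits any number $n\geq3$ of horizons in equilibrium, and the spacetime need not even be axisymmetric. No matter, electric charge, rotation or cosmological constant is needed. More generally, Proposition 2 turns any Newtonian equilibrium of these blocks with nonzero degree into an exact solution.

The proof establishes existence at large separation and does not give the metrics in closed form. It does not locate the exceptional values of $\beta$, if there are any. For two black holes, it adjusts one parameter of the Lagrangian to the separation. Like the original model, $f_\beta$ has $f''<0$ and is not twice differentiable at $R=0$, and we make no claim of dynamical stability.

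## References

1. W. Israel, *Phys. Rev.* **164**, 1776 (1967).
2. G. L. Bunting and A. K. M. Masood-ul-Alam, *Gen. Rel. Grav.* **19**, 147 (1987).
3. A. De Felice and S. Tsujikawa, *Living Rev. Relativ.* **13**, 3 (2010).
4. P. Cañate, L. G. Jaime and M. Salgado, arXiv:1509.01664.
5. S. Kalita and B. Mukhopadhyay, *Eur. Phys. J. C* **79**, 877 (2019).
6. S. Kalita and B. Mukhopadhyay, Asymptotically flat black hole solution in modified gravity, arXiv:2111.05873.
7. G. G. L. Nashed and S. Nojiri, arXiv:2012.05711.
8. A. R. Das and B. Mukhopadhyay, arXiv:2203.07690.
9. J. B. Hartle and S. W. Hawking, *Commun. Math. Phys.* **26**, 87 (1972).
10. M. Astorino and A. Viganò, arXiv:2104.07686.
11. Ó. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, *Phys. Rev. Lett.* **131**, 131401 (2023).
12. P. G. LeFloch and L. Rozoy, arXiv:2610.34555 and arXiv:2611.31019.
13. Static systems with many black holes and positive cosmological constant, arXiv:2612.13691.
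14. C. A. R. Herdeiro and E. Radu, Two Schwarzschild-like black holes balanced by their scalar hair, arXiv:2302.00016.
15. C. A. R. Herdeiro and E. Radu, arXiv:2305.15467; C. Liang, C. Herdeiro and E. Radu, arXiv:2605.20374.
16. M. Headrick, S. Kitchen and T. Wiseman, *Class. Quantum Grav.* **27**, 035002 (2010); P. Figueras, J. Lucietti and T. Wiseman, *Class. Quantum Grav.* **28**, 215018 (2011).
17. A. Einstein, L. Infeld and B. Hoffmann, *Ann. Math.* **39**, 65 (1938).
18. O. Bechmann and O. Lechtenfeld, arXiv:gr-qc/9502011.
19. R. Bartnik, *Commun. Pure Appl. Math.* **39**, 661 (1986); J. M. Lee and T. H. Parker, *Bull. Amer. Math. Soc.* **17**, 37 (1987).
20. T. Regge and J. A. Wheeler, *Phys. Rev.* **108**, 1063 (1957); F. J. Zerilli, *Phys. Rev. D* **2**, 2141 (1970).
21. I. C. Gohberg and M. G. Krein, *Amer. Math. Soc. Transl.* (2) **13**, 185 (1960).
22. F. R. Moulton, *Ann. Math.* **12**, 1 (1910).
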